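\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\begin{center}
{\Large \bf Vanishing of the Contact Homology of Overtwisted\\[3pt]
Contact 3-Manifolds without Counting Curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.2in}

\begin{abstract}
We give a short proof of the theorem of Eliashberg and Yau that an
overtwisted contact structure on a closed 3-manifold has zero contact
homology. No pseudoholomorphic curve is constructed or counted, and no
index is computed. Instead we compare two contact forms on the connected
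sum with the unit cotangent bundle of the Klein bottle. A certain homology
class of the Klein bottle is represented by exactly one Reeb orbit of the
first form and by none of the second. The invariance of contact homology
then forces the unit to be exact.
\end{abstract}

\section{Introduction} \label{intro}

Throughout, a contact structure on a 3-manifold is the cooriented kernel
of a global 1-form $\alpha$ with $\alpha\wedge d\alpha>0$. It is
{\em overtwisted} if the manifold contains an overtwisted disc, that is, an
embedded disc with Legendrian boundary whose contact framing agrees with
the framing given by the disc. By a theorem of Eliashberg \cite{E1}, an
overtwisted contact structure on a closed manifold is determined up to
isotopy by its homotopy class as a plane field.

The {\em contact homology} $H\Theta(M,\xi)$ of a closed contact manifold
was introduced by Eliashberg and Hofer \cite{E2,EGH}; we use the
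foundations of Pardon \cite{P}. It is the homology of a differential
algebra $\Theta(\alpha)$ over $\Q$ generated by closed Reeb orbits, and it
is zero exactly when the unit $1$ is a boundary. Our aim is a new proof of
the following result, stated in \cite{E2} and proved in \cite{Y}.

\begin{theo}[Eliashberg, Yau] \label{ot}
Every overtwisted contact structure $\xi$ on a closed 3-manifold $M$
satisfies $H\Theta(M,\xi)=0$.
\end{theo}

The usual approach is to exhibit a Reeb orbit whose differential is
$\pm1$. One has to construct a holomorphic plane, prove that it is cut out
transversally, and exclude all other curves asymptotic to the orbit. Yau
\cite{Y} does this with an open book, and Eliashberg's appendix to
\cite{Y} sketches it for a Morse--Bott form on a Lutz tube. Bourgeois and
van Koert \cite{BvK} use negative stabilizations, and Avdek \cite{A} uses
surgery diagrams. An argument of Bourgeois and Niederkr\"uger, sketched in
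\cite[Theorem 4.10]{B}, counts a family of holomorphic discs instead. Zhou
\cite{Z} obtains the required curves from symplectic cohomology and
degenerates them in a surgery cobordism.

The proof below has no such step. Like those of \cite{Y} and \cite{A} it
relies on the classification in \cite{E1}. From contact homology it needs
only the formal properties listed in Theorem \ref{formal}: invariance, the
maps induced by exact cobordisms, and the elementary constraints coming
from homology classes and action. The idea is that if $H\Theta(M,\xi)$
were nonzero, then contact homology would distinguish two overtwisted
structures which are isotopic by \cite{E1}. They live on $M\#N$, where $N$
is the unit cotangent bundle of a flat Klein bottle. The first has a Reeb
orbit $\gamma$ which is alone in its class. The second is obtained by
reversing the Reeb flow in a region containing $\gamma$, and has no orbit
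in that class.

Several ingredients have precedents. Murphy and Siegel \cite[Theorem
3.2]{MS} use an $h$-principle to prove that the symplectic cohomology of a
flexible Weinstein domain vanishes. Zhou \cite{Z} and Avdek, Li and Zhou
\cite{ALZ} prove the vanishing of contact homology by playing
Floer-theoretic information against the topology of a cobordism. Telling
contact structures apart by the classes of their Reeb orbits goes back to
\cite{EGH}, and the ideals of Section \ref{ch-alg} are a homological
version of the contact homology of a fixed homotopy class
\cite[Section 1.8]{P}. The isolated geodesics of the Klein bottle have
been used for other purposes in \cite{Ev,MR}. We have not found in the
literature a derivation of Theorem \ref{ot} from formal properties alone.

Section \ref{back} collects background on contact structures. The two
contact forms are constructed in Section \ref{klein}. Section \ref{ch-alg}
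recalls what we use about contact homology, and Section \ref{ch} proves
Theorem \ref{ot}.

\section{Plane fields and contact forms} \label{back}

We need two facts about plane fields. The first goes back to Lutz and
Martinet, and both are contained in \cite{E1}; see also \cite[Theorem 1.1
and Corollary 1.3]{BEM}.

\begin{theo} \label{flex}
Let $Y$ be a closed connected oriented 3-manifold.
\begin{enumerate}
\item A cooriented plane field on $Y$ which is a contact structure near a
closed set $A$ is homotopic, relative to $A$, to a contact structure.
\item Two overtwisted contact structures on $Y$ which are homotopic as
cooriented plane fields are isotopic.
\end{enumerate}
\end{theo}

A {\em Reeb orbit} of $\alpha$ will mean a closed, possibly multiply
covered, trajectory $\sigma$ of the Reeb vector field $R_\alpha$. Its
{\em action} $\cA(\sigma)=\int_\sigma\alpha$ is its period. The form is
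{\em regular} if no linearized return map of a Reeb orbit has the
eigenvalue $1$. On a closed manifold, $e^f\alpha$ is regular for a dense
set of smooth functions $f$ (see e.g.\ \cite[Lemma 7.1]{CH}). We will use
the following routine relative version.

\begin{lem} \label{perturb}
Let $\alpha$ be a contact form on a closed 3-manifold $Y$. Let
$\Sigma\subset Y$ be a compact set which is invariant under the Reeb flow
and contains no Reeb orbit. Then there are arbitrarily $C^\infty$-small
functions $f$ such that $e^f\alpha$ is regular and its Reeb vector field
equals $R_\alpha$ along $\Sigma$.
\end{lem}

\begin{proof}
Let $\cF$ be the Fr\'echet space of smooth functions $f$ such that $f$ and
$df$ vanish at all points of $\Sigma$. For $f\in\cF$ the Reeb vector field
of $e^f\alpha$ equals $R_\alpha$ along $\Sigma$. Let $\cF_k\subset\cF$
consist of those $f$ for which all Reeb orbits of $e^f\alpha$ of action at
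most $k$ are nondegenerate. This set is open by the Arzel\`a--Ascoli
theorem. By Baire's theorem it suffices to show that it is dense.

Given $f\in\cF$, the orbits of $e^f\alpha$ of action at most $k$ fill a
compact set disjoint from $\Sigma$. Choose a function $\chi$ which is $1$
on an open neighborhood $U$ of this set and $0$ near $\Sigma$. Choose
$g_j\to0$ with $e^{f+g_j}\alpha$ regular. For large $j$, again by
Arzel\`a--Ascoli, all orbits of $e^{f+\chi g_j}\alpha$ of action at most
$k$ lie in $U$, where this form equals $e^{f+g_j}\alpha$. Hence
$f+\chi g_j\in\cF_k$.
\end{proof}

\section{Two contact forms from the Klein bottle} \label{klein}

From now on $(M,\xi)$ is closed, connected and overtwisted, with an
overtwisted disc $D$.

Let $B$ be the flat Klein bottle, the quotient of $\R^2$ by the maps
\[
g_{m,n}(x,y)=(x+m,\ (-1)^my+n),\qquad m,n\in\Z .
\]
Its unit codisc bundle $X\subset T^*B$ is a Liouville domain. Denoting by
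$z$ the angle of a covector, we identify $N:=\partial X$ with the quotient
of $\R^2\times\R/2\pi\Z$ by the maps
$(x,y,z)\mapsto(g_{m,n}(x,y),(-1)^mz)$. The canonical contact form and its
Reeb vector field are
\[
\lambda=\cos z\,dx+\sin z\,dy,\qquad
R_\lambda=\cos z\,\partial_x+\sin z\,\partial_y .
\]
Consider the following subsets of $N$:
\[
K_+:=\{\cos z\ge\tfrac12\},\qquad K_-:=\{\cos z\le-\tfrac12\},\qquad
K:=K_+\cup K_- .
\]
With $T^2:=\R^2/(2\Z\times\Z)$ we have
$N\setminus K=T^2\times(\frac\pi3,\frac{2\pi}3)$. The boundary
$\partial K$ consists of two tori on which the Reeb flow is linear with
slope $\pm\sqrt3$. So $\partial K$ is invariant and contains no Reeb
orbit.

Attach a Weinstein 1-handle \cite{W} to $([0,1]\times M)\sqcup X$, with
one foot in $\{1\}\times(M\setminus D)$ and the other in
$\{|\cos z|<\frac14\}\subset N$. The result is an exact symplectic
cobordism $W$ with negative end $(M,\xi)$ and positive end the contact
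connected sum
\[
(Y,\eta):=(M,\xi)\,\#\,(N,\ker\lambda).
\]
The contact structures are unchanged away from the feet of the handle.
Thus $D$ is an overtwisted disc for $\eta$, and $\eta$ has a contact form
$\alpha$ which equals $\lambda$ on $\{|\cos z|\ge\frac14\}$.

Since $W$ is homotopy equivalent to $M\vee B$, there is a homomorphism
\[
\wt:H_1(W;\Z)=H_1(M;\Z)\oplus H_1(B;\Z)\longrightarrow G:=\Z\oplus\Z/2
\]
which vanishes on $H_1(M;\Z)$ and sends the class of $g_{m,n}$ to
$(m,\ n\bmod 2)$. For a loop $\sigma$ in $W$ we call $\wt(\sigma)$ its
{\em weight}, and we write $m(\sigma)\in\Z$ for the first component. If
$\sigma\subset K$, then $m(\sigma)=\int_\sigma dx$. On the other hand, the
first homology of $Y\setminus K=M\#(N\setminus K)$ is generated by loops
in $M$ and in $T^2$. Hence
\begin{equation} \label{even}
m(\sigma)\ \text{is even for every loop}\ \sigma\subset Y\setminus K .
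\end{equation}

The next lemma is the only place where overtwistedness is used.

\begin{lem} \label{flip}
There is a contact form $\alpha'$ on $Y$, with kernel isotopic to $\eta$,
which equals $-\lambda$ near $K_+$ and $\lambda$ near $K_-$.
\end{lem}

\begin{proof}
The 1-form $\nu:=\cos(\pi x)\,dy+\sin(\pi x)\,dz$ is well defined on $N$,
and $\lambda,\nu$ are linearly independent wherever $\cos z\ne0$. Let
$\chi:Y\to[0,\pi]$ be a smooth function supported in $\{\cos z>\frac14\}$
and equal to $\pi$ near $K_+$. Then
\[
\beta_s:=\cos(s\chi)\,\alpha+\sin(s\chi)\,\nu,\qquad s\in[0,1],
\]
is a homotopy of nowhere vanishing 1-forms with $\beta_0=\alpha$. The form
$\beta_1$ equals $-\lambda$ near $K_+$ and $\alpha$ near $K_-\cup D$. Note
that $-\lambda$ induces the same orientation as $\lambda$. By Theorem
\ref{flex}(1), $\ker\beta_1$ is homotopic relative to $K\cup D$ to a
contact structure $\eta'$. Both $\eta$ and $\eta'$ have $D$ as an
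overtwisted disc, so they are isotopic by Theorem \ref{flex}(2). Take for
$\alpha'$ a contact form for $\eta'$ which equals $\beta_1$ near $K$.
\end{proof}

Put $a:=(1,0)\in G$.

\begin{lem} \label{orbits}
There are regular contact forms $\alpha_0$ and $\alpha_1$ for $\eta$ such
that:
\begin{enumerate}
\item $\alpha_0$ has no Reeb orbit of weight $a$;
\item $\alpha_1$ has exactly one Reeb orbit $\gamma$ of weight $a$, and
$\gamma$ is simple;
\item any collection of two or more (not necessarily distinct) Reeb orbits
of $\alpha_1$ with total weight $a$ has total action greater than
$\cA(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{perturb} with $\Sigma=\partial K$ to $\alpha'$ and to
$\alpha$, and call the resulting small regular perturbations $\alpha_0'$
and $\alpha_1$. Their Reeb flows preserve $\partial K$, and therefore also
$K_+$, $K_-$ and $Y\setminus K$. By (\ref{even}), for both forms {\em every
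Reeb orbit with odd $m$ lies in $K_+$ or in $K_-$}.

(1) On $K$ we have $dx(R_{\alpha'})=-|\cos z|\le-\frac12$, so
$dx(R_{\alpha_0'})<0$ there. Hence $\alpha_0'$ has no orbit with $m=1$.
Let $\alpha_0$ be the pull-back of $\alpha_0'$ by a diffeomorphism which
is isotopic to the identity and carries $\eta$ to $\ker\alpha'$. This does
not change weights.

(2) The function $dx(R_{\alpha_1})$ is negative on $K_-$ and positive on
$K_+$. So the orbits of $\alpha_1$ with $m=1$ lie in $K_+$. They are
simple, and they correspond to the fixed points of the first return map on
the annulus
\[
K_+\cap\{x=0\}=\R/\Z\times[-\tfrac\pi3,\tfrac\pi3].
\]
For the unperturbed form $\alpha$ this map is
\[
(y,z)\longmapsto(-y-\tan z,\ -z).
\]
Its fixed points are $(0,0)$ and $(\frac12,0)$, and at each of them both
eigenvalues of the derivative are $-1$. The two orbits have action $1$.
They close up by means of $g_{1,0}$ and $g_{1,1}$, so their weights are
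$(1,0)$ and $(1,1)$. By the implicit function theorem and compactness, the
return map of $\alpha_1$ also has exactly two fixed points, and its two
orbits are close to these. They have the same weights, so exactly one of
them has weight $a$.

(3) Fix $\epsilon\in(0,1)$ such that all Reeb orbits of all forms
sufficiently close to $\alpha$ have action greater than $2\epsilon$. As
$|dx(R_\alpha)|\le1$ on $K$, we can take the perturbation so small that
\[
\cA(\gamma)<1+\epsilon,\qquad
|dx(R_{\alpha_1})|<(1-\epsilon)^{-1}\ \text{ on }K .
\]
Then every orbit with odd $m$ has action greater than $1-\epsilon$. A
collection of total weight $a$ contains such an orbit. If it has a second
member, its total action exceeds $(1-\epsilon)+2\epsilon>\cA(\gamma)$.
\end{proof}

\section{Formal properties of contact homology} \label{ch-alg}

\subsection{The contact complex}

For a regular contact form $\beta$ on a closed manifold, $\Theta(\beta)$
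is the free unital supercommutative $\Q$-algebra on the good Reeb orbits
of $\beta$. About goodness we only need to know that simple orbits are
good. The homology class $[\Upsilon]$ and the action $\cA(\Upsilon)$ of a
monomial $\Upsilon$ are the sums of those of its factors; both are zero
for $\Upsilon=1$. The differential $\partial$ depends on auxiliary
choices, which we fix once for each form.

\begin{theo}[{\cite{EGH}; \cite[Sections 1.2--1.3, Theorem 1.1, Lemma 1.2]{P}}]
\label{formal}
Let $\beta,\beta_\pm$ be regular contact forms on closed manifolds
$V,V_\pm$.
\begin{enumerate}
\item $\partial$ is an odd derivation of $\Theta(\beta)$ with
$\partial^2=0$. If $\sigma$ is a generator and the monomial $\Upsilon$
occurs in $\partial\sigma$, then $[\Upsilon]=[\sigma]$ in $H_1(V;\Z)$ and
$\cA(\Upsilon)\le\cA(\sigma)$.
\item An exact symplectic cobordism $C$ with positive end
$(V_+,\ker\beta_+)$ and negative end $(V_-,\ker\beta_-)$ induces a unital
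homomorphism of differential algebras
$\Phi_C:\Theta(\beta_+)\to\Theta(\beta_-)$. If $\Upsilon$ occurs in
$\Phi_C(\sigma)$, then $[\Upsilon]=[\sigma]$ in $H_1(C;\Z)$.
\item If $\beta_+$ and $\beta_-$ define the same contact structure and $C$
is its symplectization, then $\Phi_C$ induces an isomorphism on homology.
\end{enumerate}
\end{theo}

The restrictions on $\Upsilon$ in (1) and (2) hold because an empty moduli
space contributes zero: a curve is a homology between its ends, and the
action inequality is Stokes' theorem. Part (3) is the statement that
$H\Theta(V,\ker\beta):=\ker\partial/\operatorname{im}\partial$ does not
depend on the form.

\subsection{The grading by weight}

For $i=0,1$ write $\Theta_i:=\Theta(\alpha_i)$. This algebra is graded by
weight,
\[
\Theta_i=\bigoplus_{g\in G}\Theta_i^g ,
\]
and $\partial$ preserves the grading by Theorem \ref{formal}(1). Let
$I_i\subset\Theta_i$ be the ideal generated by the good orbits of nonzero
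weight. For $k=1,2$, the ideal $I_i^k$ is spanned by the monomials having
at least $k$ factors of nonzero weight.

Every monomial of nonzero weight has a factor of nonzero weight. So $I_i$
is also the ideal generated by all $\Theta_i^g$ with $g\ne0$. It follows
that $\partial I_i\subset I_i$, and then $\partial(I_i^2)\subset I_i^2$ by
the Leibniz rule. It also follows that an algebra homomorphism
$\Theta_0\to\Theta_1$ which preserves weights maps $I_0^2$ into $I_1^2$.

\section{Contact homology of the overtwisted structure $\xi$} \label{ch}

The orbit $\gamma$ of Lemma \ref{orbits} is simple, so it is a generator
of $\Theta_1$.

\begin{lem} \label{cycle}
$\partial\gamma=0$.
\end{lem}

\begin{proof}
A monomial occurring in $\partial\gamma$ has weight $a$ and action at most
$\cA(\gamma)$. By Lemma \ref{orbits}(2),(3) it is $\gamma$ itself. This is
impossible because $\partial$ is odd.
\end{proof}

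\begin{lem} \label{unit}
There is an element $c\in\Theta_1$ with $1-\partial c\in I_1$.
\end{lem}

\begin{proof}
A monomial of weight $a$ either has at least two factors of nonzero
weight, or has exactly one such factor, whose weight is then $a$. Lemma
\ref{orbits}(1),(2) therefore gives
\begin{equation} \label{split}
\Theta_0^a\subset I_0^2,\qquad \Theta_1^a\subset\Theta_1\gamma+I_1^2 .
\end{equation}
Let $\Psi:\Theta_0\to\Theta_1$ be induced by the symplectization of
$(Y,\eta)$. By Theorem \ref{formal}(2),(3) it preserves weights and is
surjective on homology. Since $\gamma$ is a cycle, we can write
\[
\gamma=\Psi(u)+\partial v .
\]
Taking components of weight $a$, we may assume that $u\in\Theta_0^a$ and
$v\in\Theta_1^a$. By (\ref{split}) we have $\Psi(u)\in I_1^2$ and
$v\equiv c\gamma$ modulo $I_1^2$ for some $c\in\Theta_1$. Using
$\partial\gamma=0$ once more, we obtain
\[
(1-\partial c)\,\gamma\in I_1^2 .
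\]
Write $1-\partial c=p+q$, where $p$ is a polynomial in the orbits of
weight zero and $q\in I_1$. Then $p\gamma\in I_1^2$. But $\gamma$ is not
one of the variables of $p$, and each monomial of $p\gamma$ has exactly
one factor of nonzero weight. Hence $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ot}]
The contact complex of a component of $M$ is a unital differential
subalgebra of that of $M$. So we may assume that $M$ is connected, as in
Section \ref{klein}. Choose a regular contact form $\alpha_M$ for $\xi$,
and consider
\[
\Phi_W:\Theta_1\longrightarrow\Theta(\alpha_M).
\]
Every loop in $M$ has weight zero. By Theorem \ref{formal}(2), $\Phi_W$
thus kills every generator of nonzero weight, so $\Phi_W(I_1)=0$. Applying
$\Phi_W$ to the element $1-\partial c$ of Lemma \ref{unit} gives
\[
\partial\,\Phi_W(c)=1 .
\]
Any cycle $b\in\Theta(\alpha_M)$ is now the boundary of $\Phi_W(c)\,b$.
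Therefore $H\Theta(M,\xi)=0$.
\end{proof}

\begin{rem}
The equation $\partial\Phi_W(c)=1$ also gives the theorem over $\R$ and
$\C$. The same proof works with coefficients in the group ring
$\Q[H_2(M;\Z)]$. Indeed $H_2(B;\Z)=0$, so $H_2(W;\Z)=H_2(M;\Z)$. If the
homology classes of curves in $M$, $Y$ and $W$ are all recorded in this
group, then $\partial$, $\Psi$ and $\Phi_W$ are linear over its group
ring, and Sections \ref{ch-alg} and \ref{ch} apply unchanged.
\end{rem}

\end{document}
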